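\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Zt}{\Z(\!(t)\!)}

\title[Approximation theorems for the Jones polynomial]
{Approximation theorems for the Jones polynomial and for the link invariants from the Framisation of the Temperley--Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Jones polynomial, realisation problem, Framisation of the Temperley--Lieb algebra, tangles}
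\subjclass[2020]{57K14, 57K10, 20C08}

\begin{document}

\begin{abstract}
In this paper, we study a local form of Jones's problem of deciding which Laurent polynomials are Jones polynomials of knots. We determine all Jones polynomials modulo every ideal of $\Z[t,t^{-1}]$ of finite index prime to $3$: the classical evaluations at roots of unity of order $1$, $3$, $4$ and $6$ are the only constraints. For polynomials whose value at $-1$ is not divisible by $9$, we treat all ideals of finite index. We then prove that Jones polynomials are dense in the ring of integral Laurent series, and that the two approximations can be achieved simultaneously. Finally, we prove a similar theorem for the Jones polynomials of all sublinks of a link, and we apply it to the invariant $\theta$ arising from the Framisation of the Temperley--Lieb algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Jones polynomial $V$ comes from a Markov trace on the Temperley--Lieb algebra \cite{Jo}. The same construction, applied to the Framisation of the Temperley--Lieb algebra \cite{GJKL}, gives link invariants that are stronger than $V$. They are all specialisations of a $2$-variable invariant $\theta$ \cite{GL}. Chlouveraki and Pouchin \cite{CP} showed that the framised algebra is a direct sum of matrix algebras over tensor products of Temperley--Lieb algebras. The topological counterpart of their theorem is that $\theta(L)$ is determined by the linking numbers and the Jones polynomials of the sublinks of $L$ \cite{CJKL,GL,PW}. To know how much information $\theta$ carries, one therefore has to know which values the Jones polynomial can take, and whether its values on different sublinks are related.

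For knots, this is a problem posed by Jones (see \cite[\S 1.1]{Oh}): characterise the elements of $\Lambda:=\Z[t,t^{-1}]$ of the form $V(K)$. The analogous problem for the Alexander polynomial was solved by Seifert \cite{Se}. The classical necessary conditions are evaluations at roots of unity \cite{Jo,LM,Mu}. Set $\omega:=e^{2\pi i/3}$ and $\zeta:=e^{\pi i/3}$. We call $f\in\Lambda$ \emph{admissible of level} $m\geq 0$ if
\begin{equation}\label{adm}
f(1)=1,\qquad f'(1)=0,\qquad f(\omega)=1,\qquad f(i)=\pm1,\qquad f(\zeta)=\pm(i\sqrt3)^m.
\end{equation}
The Jones polynomial of every knot is admissible.

Less is known in the opposite direction. Manch\'on \cite{Ma}, following Bae and Morton \cite{BM}, showed that the extreme coefficients of $V(K)$ can be arbitrary non-zero integers. Eliahou and Fromentin \cite{EF} constructed non-trivial knots with $V\equiv 1$ modulo $2^r$. For fixed values of the parameter, the image of the braid group in the Temperley--Lieb algebra was studied by Kuperberg \cite{Ku} over the complex numbers and by Brunat and Marin \cite{BrM} over finite fields.

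We solve the local form of Jones's problem, except at the prime $3$ when the level is at least $2$. We write $\Zt$ for the ring of Laurent series with integer coefficients, and $g\equiv g' \bmod t^N$ if $g-g'\in t^N\Z[[t]]$.

\begin{thm}\label{main}
Let $f\in\Lambda$ be admissible of level $m$, and let $I$ be an ideal of finite index in $\Lambda$. Assume that $m\leq 1$ or that the index of $I$ is prime to $3$. Then, for every $g\in\Zt$ and every $N\in\Z$, there exists a knot $K$ such that
$$V(K)\equiv f \bmod I\qquad\text{and}\qquad V(K)\equiv g \bmod t^N.$$
\end{thm}

In particular, every finite sequence of integers with non-zero first term is the sequence of the lowest coefficients of a Jones polynomial, beginning in any prescribed degree. The assumption at the prime $3$ cannot be dropped (Remark \ref{three}).

For an oriented link $L$ with $c$ components, set $\delta:=-t^{1/2}-t^{-1/2}$ and $v(L):=V(L)/\delta^{c-1}$, which we view as an element of $\Zt$. If the components are numbered and $S\subseteq\{1,\ldots,c\}$, we denote by $L_S$ the corresponding sublink.

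\begin{thm}\label{links}
Let $c\geq1$. For every non-empty $S\subseteq\{1,\ldots,c\}$, let $f_S\in\Zt$, and assume that the lowest coefficient of $f_S$ is $\pm1$ whenever $|S|<c$. Then, for every $N\in\Z$, there exists an oriented link $L$ with $c$ components, all of whose linking numbers are zero, such that
$$v(L_S)\equiv f_S \bmod t^N\qquad\text{for all } S.$$
\end{thm}

It follows that the parts of $\theta$ that are invisible to the Jones polynomial are independent of it, and of each other, to every finite order (Corollary \ref{theta}).

These are approximation theorems. We do not solve Jones's problem itself: we do not prove that every admissible polynomial of level at most $1$ is equal to a Jones polynomial. What we show is that no congruence modulo an ideal of finite index, and no condition on finitely many lowest coefficients, can rule one out.

The proofs are elementary. In Section \ref{sec-tangles}, we attach a Laurent polynomial to each member of a family of tangles, and we show that the resulting set is stable under two affine maps and a multiplication. The use of bracket vectors of tangles follows \cite{EKT,EF}, and our coordinate is a variant of the $q$-rationals of \cite{MO}. In Section \ref{sec-cong}, we determine this set modulo ideals of finite index. In Section \ref{sec-series}, we show that it is dense in $\Zt$ and we prove Theorem \ref{main}. Links are treated in Section \ref{sec-links}.

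\section{The Jones polynomial and the invariant $\theta$}

\subsection{The Jones polynomial}
The Jones polynomial is defined by $V(\text{unknot})=1$ and
\begin{equation}\label{skein}
t^{-1}V(L_+)-tV(L_-)=(t^{1/2}-t^{-1/2})V(L_0).
\end{equation}
It is multiplicative under connected sum, and $v$ is multiplicative under split union. For a link with $c$ components, $V(L)(1)=(-2)^{c-1}$. If all linking numbers are zero, then \cite[\S 12]{Jo}
\begin{equation}\label{norm}
v(L)(1)=1\qquad\text{and}\qquad v(L)'(1)=0.
\end{equation}
Let $K$ be a knot with double branched cover $\Sigma$. Then $|V(K)(-1)|$ is the order of $H_1(\Sigma;\Z)$, and the level of $V(K)$ is $m=\dim H_1(\Sigma;\F_3)$ \cite{LM}. Hence
\begin{equation}\label{det}
3^m \text{ divides } V(K)(-1).
\end{equation}

We use the Kauffman bracket \cite{Ka}, with $t^{1/2}=A^{-2}$, normalised to be $1$ on a circle. We write $x\doteq y$ if $x=\pm A^ky$ for some $k\in\Z$. Thus $V(L)\doteq\langle L\rangle$. For knots, and for links with zero linking numbers, the missing factor is recovered from \eqref{norm}.

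We denote by $\Phi_k$ the $k$-th cyclotomic polynomial in $t$, and we set
$$\Phi:=(t-1)^2\,\Phi_3\Phi_4\Phi_6,\qquad \tau:=-t,\qquad [n]:=\frac{1-\tau^n}{1-\tau}\quad (n\in\Z).$$
So $[3]=\Phi_6$ and $[4]=(1-t)\Phi_4$. The conditions \eqref{adm} depend only on $f$ modulo $\Phi$.

\subsection{Twisting}
Consider two adjacent strands of a link $L$ with opposite orientations. Let $L^{(n)}$ be obtained by inserting $n$ full twists with positive crossings in these strands. Let $L^{\rm cut}$ be obtained by cutting them, that is, by replacing them with a cap and a cup. By \eqref{skein} and induction on $n$,
\begin{equation}\label{twist}
V(L^{(n)})=t^{2n}V(L)+\frac{1-t^{2n}}{\delta}\,V(L^{\rm cut}).
\end{equation}
Hence, as $n\to\infty$, the polynomial $V(L^{(n)})$ tends to $V(L^{\rm cut})/\delta$ in the $t$-adic topology (compare \cite{CK}). Suppose that $n$ twists are inserted at $r$ different places. Then the Jones polynomial is a polynomial in $t^{2n}$ whose coefficients do not depend on $n$. It tends to $\delta^{-r}$ times the Jones polynomial of the link cut at all $r$ places.

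Now let $I$ be an ideal of finite index in $\Lambda$. Let $n_I$ be the product of the characteristic of $\Lambda/I$ and the order of $t$ in $\Lambda/I$. If $n$ is a positive multiple of $n_I$, then $1+t^2+\cdots+t^{2n-2}\in I$, and so
\begin{equation}\label{period}
\frac{1-t^{2n}}{1+t}\in I.
\end{equation}
For such $n$ and for a knot $L$, Equation \eqref{twist} gives $V(L^{(n)})\equiv V(L)\bmod I$.

\subsection{The invariant $\theta$}
Let $L$ have $c$ components and zero linking numbers. For $k=1,\ldots,c$, set
$$\vartheta_k(L):=\sum_{\pi}\ \prod_{S\in\pi}v(L_S),$$
where $\pi$ runs over the partitions of $\{1,\ldots,c\}$ into $k$ blocks. Lickorish's formula \cite[Appendix B]{CJKL} (see also \cite{PW}, and \cite{GL} for the case of $\theta$) reads, in our variable $t$,
\begin{equation}\label{lick}
\theta(L)=\delta^{c-1}\sum_{k=1}^c (E^{-1}-1)(E^{-1}-2)\cdots(E^{-1}-k+1)\,\vartheta_k(L).
\end{equation}
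Here $E$ is the second variable of $\theta$, and the value $E=1/d$ gives the invariant attached to the algebra ${\rm FTL}_{d,n}$. Knowing $\theta(L)$ is thus the same as knowing $\vartheta_1(L),\ldots,\vartheta_c(L)$. The Jones polynomial is the term $\delta^{c-1}\vartheta_1(L)$.

\section{A family of tangles}\label{sec-tangles}

\subsection{Bracket coordinates}
All our tangles have four endpoints. We use Conway's notation \cite{Co}. The rational tangle with fraction $p/q$ is $T_{p/q}$, so $T_0$ consists of two horizontal arcs and $T_\infty$ of two vertical arcs. We write $T+T'$ for the horizontal sum, $T*T'$ for the vertical product, and $T^r$ for the rotation of $T$ by a right angle. The closure $N(T)$ joins the two upper endpoints and the two lower endpoints. The closure $D(T)$ joins the two left endpoints and the two right endpoints. We fix the sign of crossings by $\langle T_1\rangle=A^{-1}\langle T_0\rangle+A\langle T_\infty\rangle$.

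If $\langle T\rangle=\alpha\langle T_0\rangle+\beta\langle T_\infty\rangle$, we set
$$x_0(T):=\alpha+\delta\beta=\langle D(T)\rangle,\qquad x_1(T):=\alpha,\qquad u(T):=\frac{x_1(T)}{x_0(T)},\qquad X(T):=\frac{1-u(T)}{1-\tau}.$$
Both $x_0$ and $x_1$ are multiplicative for the horizontal sum. Since $u(T_1)=\tau$, we have $u(T_n)=\tau^n$ and $X(T_n)=[n]$. Using $\delta^2=(1+t)^2/t$ and $\delta^2-1=\Phi_3/t$, we obtain
\begin{equation}\label{numer}
\langle N(T)\rangle=\delta\alpha+\beta=x_0(T)\,\frac{1+(\delta^2-1)u(T)}{\delta}\doteq x_0(T)\,\bigl(\Phi_3X(T)-1-t\bigr).
\end{equation}

\subsection{Three operations}
For a tangle $T$, we set
$$T^\sharp:=\bigl((T*T_{-1/2})+T_{1/2}\bigr)^r+T_2 .$$

\begin{lem}\label{sharp}
The links $D(T^\sharp)$ and $D(T)$ are isotopic, and $X(T^\sharp)=[4]\,X(T)$.
\end{lem}

\begin{proof}
Set $W:=T*T_{-1/2}$. Adding horizontal twists does not change the closure $D$, so $D(T^\sharp)$ is isotopic to $N(W+T_{1/2})$. In this diagram, the two upper ends of $W$ are joined to its two lower ends through the twist region $T_{1/2}$. On the sphere, it is the diagram $D(W*T_{1/2})$, and $W*T_{1/2}=T$.

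This isotopy does not involve the inside of $T$. Hence $x_0(T^\sharp)=\varepsilon x_0(T)$ for a unit $\varepsilon$ independent of $T$. Moreover, $x_1(T^\sharp)$ is a fixed linear combination of $x_0(T)$ and $x_1(T)$. So $X(T^\sharp)$ is an affine function of $X(T)$. It remains to evaluate this function twice. For $T=T_0$, the four steps of the definition give successively $T_0$, $T_{1/2}$, $T_{-2}$ and $T_0$. For $T=T_1$, they give $T_{-1}$, $T_{-1/2}$, $T_2$ and $T_4$. Thus the function sends $0$ to $0$ and $1$ to $[4]$.
\end{proof}

Let $\cT$ be the smallest family of tangles that contains $T_0$ and $T_{\pm1}$ and is stable under horizontal sums and under $T\mapsto T^\sharp$. The link $D(T+T')$ is the connected sum of $D(T)$ and $D(T')$. So, by Lemma \ref{sharp}, $D(T)$ is the unknot for every $T\in\cT$. We set
$$\cU:=\{u(T)\,|\,T\in\cT\}\qquad\text{and}\qquad\cX:=\{X(T)\,|\,T\in\cT\}.$$
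The set $\cX$ contains $0$. It is stable under
\begin{equation}\label{ops}
a(X):=\tau X+1,\qquad a^{-1},\qquad b(X):=[4]X,\qquad X\circ Y:=X+Y-(1-\tau)XY,
\end{equation}
and it is generated by these operations. In particular, $\cX\subseteq\Lambda$. At $t=1$, the operations preserve $\{0,1\}$, so $X(1)\in\{0,1\}$ for all $X\in\cX$.

\subsection{Two families of knots}
Let $T\in\cT$ and $X=X(T)$. Evaluating \eqref{numer} at $t=1$ shows that $N(T)$ is a knot if $X(1)=1$, and that it has two components if $X(1)=0$. In the second case, $T$ joins its endpoints in the same way as $T_0$, and we say that $T$ is \emph{even}.

\begin{prop}\label{knots}
Let $X\in\cX$.
\begin{enumerate}[(i)]
\item If $X(1)=1$, then $t^{-2-3X'(1)}\,(\Phi_3X-1-t)$ is the Jones polynomial of a knot.
\item If $X(1)=0$ and $n\geq1$, then $1-\Phi_3\,X\,\dfrac{1-t^{2n}}{1+t}$ is the Jones polynomial of a knot.
\end{enumerate}
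\end{prop}

\begin{proof}
Let $T\in\cT$ with $X(T)=X$, so that $x_0(T)\doteq1$. Both displayed polynomials satisfy \eqref{norm}. It is therefore enough to obtain them as brackets of knots, up to $\doteq$. For (i), take $N(T)$ and use \eqref{numer}.

For (ii), take $D(T*T_{-1/2n})$, which is a knot because $D(T)$ is one. The quantities $\delta\alpha+\beta$ and $\beta$ are multiplicative for the vertical product. For $T_{-1/2n}=T_{2n}^r$, the ratio of the second to the first is $\tau^{2n}$. Since $\delta x_0=(\delta\alpha+\beta)+(\delta^2-1)\beta$, we get
$$\langle D(T*T_{-1/2n})\rangle\doteq x_0(T)+\frac{\delta^2-1}{\delta}\,\beta\,(t^{2n}-1),$$
where $\beta$ is the coefficient of $T$. Substituting $\beta=x_0(T)(1+t)X/\delta$ gives the result.
\end{proof}

\begin{exmp}\label{torus}{\rm
For $X=[1],\,[5],\,[3],\,[-3]$, part (i) gives the Jones polynomials of the torus knots $N(T_n)$:
$$1,\qquad t^{-2}+t^{-4}-t^{-5}+t^{-6}-t^{-7},\qquad t^{-1}+t^{-3}-t^{-4},\qquad t+t^3-t^4.$$
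Their values at $(i,\zeta)$ are $(1,1)$, $(-1,-1)$, $(-1,-i\sqrt3)$ and $(-1,i\sqrt3)$ respectively.}
\end{exmp}

\section{A congruence theorem for the Jones polynomial}\label{sec-cong}

\subsection{The set $\cX$ modulo an ideal of finite index}

\begin{prop}\label{finite}
Let $J$ be an ideal of finite index in $\Lambda$, and let $Y\in\Lambda$. Assume that $Y\equiv[n]$ modulo $[3][4]$ for some $n\in\Z$. Then there exists $X\in\cX$ such that $X\equiv Y\bmod J$.
\end{prop}

\begin{proof}
We have $a^n(X)=\tau^nX+[n]$. Replacing $Y$ with $a^{-n}(Y)$, we may thus assume that $Y\in[3][4]\Lambda$. The finite ring $\Lambda/J$ is a product $R_1\times R_2$, where $[4]$ is nilpotent in $R_1$ and invertible in $R_2$. Choose $M\geq1$ such that $[4]^M=(0,1)$. Let $\overline{\cX}$ be the image of $\cX$ in $R_1\times R_2$.

\smallskip
\noindent\emph{Step 1: $(0,Y_2)\in\overline{\cX}$ for all $Y_2\in[3]R_2$.}
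The maps $a$ and $b$ are permutations of the finite set $R_2$, so the monoid that they generate is a group. We have
$$ab(X)=\tau[4]X+1\qquad\text{and}\qquad ba(X)=\tau[4]X+[4].$$
Hence this group contains the translation by $[4]-1=\tau[3]$. Conjugation by $a$ multiplies a translation by $\tau$, and the powers of $\tau$ generate $R_2$ additively. So the group contains all translations by elements of $[3]R_2$. Applying them to $0$, we find an element of $\overline{\cX}$ with second coordinate $Y_2$. Its image under $b^M$ is $(0,Y_2)$.

\smallskip
\noindent\emph{Step 2: $(Y_1,0)\in\overline{\cX}$ for all $Y_1\in[3][4]R_1$.}
For $k\geq1$, set $F_k:=[3][4]^kR_1$. The ideal $F_1$ is nilpotent, so it is a finite abelian group for the operation $\circ$. Each $F_k$ is a subgroup. Since $F_k^2\subseteq F_{k+1}$, the operation $\circ$ induces the usual addition on $F_k/F_{k+1}$. The set
$$H:=\{Y_1\in F_1\,|\,(Y_1,0)\in\overline{\cX}\}$$
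is a submonoid of the finite group $(F_1,\circ)$, and so it is a subgroup.

Let $j\geq1$. Since $[3]$ divides $[3j]$, Step 1 shows that $(0,-\tau^{-3j}[3j])\in\overline{\cX}$. Applying $a^{3j}$ and then $b^k$, we obtain $[3j][4]^k\in H$ for all $k\geq1$. Multiplication by $[3][4]^k$ induces a surjection from $\Lambda/([4])$ onto $F_k/F_{k+1}$. For $j=1,2,3$, the quotients $[3j]/[3]$ are $1$, $1+\tau^3$ and $1+\tau^3+\tau^6$. They generate $\Lambda/([4])$ additively, because in this ring $\tau^6=\tau^2$ and $\tau=-1-\tau^2-\tau^3$. Hence $H\cap F_k$ maps onto $F_k/F_{k+1}$ for every $k$. As $F_k=0$ for large $k$, we conclude that $H=F_1$.

\smallskip
Finally, the image $(Y_1,Y_2)$ of $Y$ lies in $[3][4]R_1\times[3]R_2$, and $(Y_1,Y_2)=(Y_1,0)\circ(0,Y_2)$.
\end{proof}

\subsection{Jones polynomials modulo an ideal of finite index}

\begin{thm}\label{cong}
Let $f\in\Lambda$ be admissible of level $m$, and let $I$ be an ideal of finite index in $\Lambda$. Assume that $m\leq1$ or that the index of $I$ is prime to $3$. Then there exists a knot $K$ such that $V(K)\equiv f\bmod I$.
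\end{thm}

\begin{proof}
Assume first that $m\leq1$. The monomial $t^6$ takes the value $1$ at $1$, $\omega$ and $\zeta$, and the value $-1$ at $i$. So, by Example \ref{torus}, there exist $n\in\{1,5,3,-3\}$ and $k\in\Z$ such that $t^kf$ and $\Phi_3[n]-1-t$ agree at $1$, $\omega$, $i$ and $\zeta$. Their difference is then divisible by $\Phi_3[3][4]$. Hence
$$Y:=\frac{t^kf+1+t}{\Phi_3}$$
belongs to $\Lambda$ and is congruent to $[n]$ modulo $[3][4]$. Since $f(1)=1$ and $f'(1)=0$, we have $Y(1)=1$ and $k=2+3Y'(1)$.

Let $M\geq2$ be a multiple of the order of $t$ in $\Lambda/I$, and set $J:=I\cap(M,(t-1)^2)$. By Proposition \ref{finite}, there exists $X\in\cX$ with $X\equiv Y\bmod J$. Then $X(1)\equiv1$ and $X'(1)\equiv Y'(1)$ modulo $M$. As $X(1)\in\{0,1\}$, we have $X(1)=1$. Proposition \ref{knots}(i) now gives a knot $K$ with
$$V(K)=t^{-2-3X'(1)}(\Phi_3X-1-t)\equiv t^{-k}(\Phi_3Y-1-t)=f \bmod I.$$

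Assume now that $m\geq2$ and that $3$ is invertible in $\Lambda/I$. Set $h_0:=t+t^3-t^4$. Modulo $t-1$, $\Phi_3$, $\Phi_4$ and $\Phi_6$, it is congruent to $1$, $1$, $-1$ and a square root of $-3$ respectively. So $h_0$ lies in no maximal ideal that contains both $I$ and $\Phi$. By the Chinese remainder theorem, there exists $h\equiv h_0\bmod\Phi$ that is invertible modulo $I$. This polynomial is admissible of level $1$.

The polynomial $1-t(1-t)(1-t^3)\Phi_6$ is admissible, with value $-1$ at $i$ and value $1$ at $\zeta$. Multiplying $h_0(t)$ or $h_0(t^{-1})$ by it if necessary, we see that both signs in \eqref{adm} can be prescribed for a polynomial of level $1$. We can therefore choose $r$ admissible of level $1$ such that $f-rh^{m-1}=\Phi z$ for some $z\in\Lambda$. Let $h^*\in\Lambda$ be an inverse of $h^{m-1}$ modulo $I$. Then $r_1:=r+\Phi zh^*$ is admissible of level $1$, and $r_1h^{m-1}\equiv f\bmod I$. By the first case, $r_1$ and $h$ are congruent modulo $I$ to Jones polynomials of knots. We take $K$ to be the corresponding connected sum of $m$ knots.
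\end{proof}

\begin{cor}\label{iff}
Let $f\in\Lambda$ be such that $9$ does not divide $f(-1)$. Then $f$ is congruent to the Jones polynomial of a knot modulo every ideal of finite index if and only if $f$ is admissible of level $0$ or $1$.
\end{cor}

\begin{proof}
One implication is Theorem \ref{cong}. For the other, let $V(K)\equiv f$ modulo $(9,t+1)\cap(M,\Phi)$. By \eqref{det}, the level of $V(K)$ is at most $1$. So each of the five numbers in \eqref{adm} is congruent modulo $M$ to one of finitely many allowed values. As $M$ is arbitrary, it is equal to one of them.
\end{proof}

\begin{exmp}{\rm
Let $t_0$ be a non-zero element of a finite field of characteristic $p$, with $\Phi(t_0)\neq0$. All polynomials $1+\Phi z$ are admissible of level $0$. Hence every element of $\F_p(t_0)$ is the value at $t_0$ of the Jones polynomial of a knot.}
\end{exmp}

\begin{rem}\label{three}{\rm
The assumption at the prime $3$ is necessary. The polynomial $f=h_0(t)h_0(t^{-1})+\Phi$ is admissible of level $2$, and $f(-1)=33$. If $V(K)\equiv f$ modulo $(9,\Phi)$, then $V(K)$ has level $2$, so $9$ divides $V(K)(-1)$ by \eqref{det}. Hence $f$ is not a Jones polynomial modulo $(9,\Phi)\cap(9,t+1)$. We do not know the complete list of $3$-adic conditions for $m\geq2$.}
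\end{rem}

\section{An approximation theorem for the Jones polynomial}\label{sec-series}

\subsection{The set $\cU$ in the ring of Laurent series}
We give $\Zt$ the $t$-adic topology. Its units are the series whose lowest coefficient is $\pm1$. By \eqref{ops}, the set $\cU$ is stable under products, under multiplication by $\tau^{\pm1}$, and under
$$u\mapsto 1+[4](u-1)=[4]u-\tau[3].$$
Applying this last map to $\tau u$ and dividing by $\tau$, we see that $\cU$ is also stable under
$$\gamma(u):=[4]u-[3].$$

\begin{prop}\label{dense}
The set $\{u(T)\,|\,T\in\cT \text{ even}\}$ is dense in $\Zt$.
\end{prop}

\begin{proof}
The tangle $T^\sharp$ is always even, and $u\mapsto1+[4](u-1)$ is a homeomorphism of $\Zt$. So it is enough to prove that the closure $\overline{\cU}$ of $\cU$ is $\Zt$. This closure is stable under the same operations as $\cU$. It contains $0=\lim\tau^k$, and hence $c:=\gamma(0)=-[3]$. The power series $c$ and $\gamma(c)$ have constant terms $-1$ and $-2$. Therefore every $e\in\{0\}\cup\{\pm2^j\,|\,j\geq0\}$ is the constant term of some $u_e\in\overline{\cU}\cap\Z[[\tau]]$.

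Let $G:=\overline{\cU}\cap(1+\tau\Z[[\tau]])$, which is a closed monoid. We show by induction on $k\geq1$ that every element of $1+\tau\Z[[\tau]]$ is congruent modulo $\tau^k$ to an element of $G$. This is clear for $k=1$. Assume that it holds for $k$. Then there exist $w\in G$ and $\varepsilon\in\Z$ with $wc^2\equiv1+\varepsilon\tau^k\bmod\tau^{k+1}$. For each $e$ as above, $G$ contains
$$w\,c\,\gamma(\tau^ku_e)=wc^2+wc\,[4]\,\tau^ku_e\equiv1+(\varepsilon-e)\tau^k \bmod\tau^{k+1}.$$
Among the integers $\varepsilon-e$ there are a positive one, a negative one and two consecutive ones. So they generate $\Z$ as an additive monoid. Thus $G$ contains an element congruent to $1+l\tau^k$ modulo $\tau^{k+1}$ for every $l\in\Z$, which gives the statement for $k+1$.

Since $G$ is closed, we obtain $G=1+\tau\Z[[\tau]]$. Now $\gamma(u)=[4](u-1)+\tau^3$, so $\gamma(G)=\tau\Z[[\tau]]$. Multiplying by powers of $\tau$, we conclude that $\overline{\cU}=\Zt$.
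\end{proof}

\subsection{Proof of Theorem \ref{main}}
Throughout the proof, $n$ runs over the positive multiples of $n_I$.

By Theorem \ref{cong}, there exists a knot $K_0$ with $V(K_0)\equiv f\bmod I$. Choose a diagram of $K_0$, with $r$ crossings and $s$ Seifert circles. Next to each crossing there are two oppositely oriented strands such that cutting them gives the oriented smoothing of the crossing, up to a curl. Let $K_n$ be the knot obtained by inserting $n$ full twists at each of these $r$ places. By \eqref{twist} and \eqref{period}, we have
$$V(K_n)\equiv f\bmod I\qquad\text{and}\qquad\lim_{n\to\infty}V(K_n)=\delta^{s-1-r}.$$
The exponent $s-1-r$ is even, so this limit is a unit of $\Zt$.

Now let $T\in\cT$ be even. Let $K'_n$ be the knot attached to $X(T)$ and $n$ by Proposition \ref{knots}(ii). By \eqref{period}, we have
$$V(K'_n)\equiv1\bmod I\qquad\text{and}\qquad\lim_{n\to\infty}V(K'_n)=1+\frac{\Phi_3}{(1+t)^2}\,\bigl(u(T)-1\bigr).$$
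The coefficient $\Phi_3/(1+t)^2$ is a unit of $\Zt$. By Proposition \ref{dense}, we can choose $T$ so that the product of the two limits is congruent to $g$ modulo $t^N$. For $n$ large enough, the connected sum of $K_n$ and $K_n'$ has the required properties. \qed

\section{An approximation theorem for the invariant $\theta$}\label{sec-links}

\subsection{Brunnian links}
A link is \emph{Brunnian} if all its proper sublinks are unlinks. We use a form of Bing doubling, as in Milnor's examples \cite{Mi}. Given a tangle $T$, close it in a solid torus by joining its upper endpoints to its lower endpoints, as for a braid. Place this solid torus, unknotted and untwisted, as a ring around the two strands of $T_0$. We denote the resulting tangle by $T^\circ$. Its closed components form the link $D(T)$.

A single ring around the two strands of $T_0$ is a tangle with $x_0=\delta$ and $x_1=-A^6-A^{-6}=\delta\lambda$, where $\lambda:=t-1+t^{-1}$. In the solid torus, the closure of $T_0$ is a contractible circle, and the closure of $T_\infty$ consists of two parallel rings. If $\langle T\rangle=\alpha\langle T_0\rangle+\beta\langle T_\infty\rangle$, we deduce that $x_0(T^\circ)=\delta\alpha+\delta^2\beta$ and $x_1(T^\circ)=\delta\alpha+\delta^2\lambda^2\beta$. Hence
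\begin{equation}\label{ring}
x_0(T^\circ)=\delta\,x_0(T)\qquad\text{and}\qquad u(T^\circ)-1=(1-\lambda^2)\bigl(u(T)-1\bigr).
\end{equation}
Note that $1-\lambda^2=-t^{-2}(t-1)^2(t^2+1)$.

\begin{prop}\label{brunnian}
Let $c\geq2$. The series $v(B)$, where $B$ runs over the Brunnian links with $c$ components and zero linking numbers, are dense in $\Zt$.
\end{prop}

\begin{proof}
Let $T\in\cT$ be even. Set $W_0:=T$ and $W_{k+1}:=W_k^\circ$, so that $W_k$ has $k$ closed components. In $D(W_{k+1})$, the circle formed by the two strands can be pulled out of the solid torus that surrounds them. So $D(W_{k+1})$ is the split union of $D(W_k)$ and an unknot, and all the $D(W_k)$ are unlinks. In particular, the closed components of each $W_k$ form an unlink.

We claim that deleting any closed component of $W_k$ leaves $T_0$ together with a split unlink. This is clear for $k=1$. Let $k>1$. If we delete the component formed by the two strands of $W_{k-1}$, then the remaining closed components form an unlink inside a ball in the solid torus. If we delete a closed component of $W_{k-1}$, then by induction the solid torus contains the closure of $T_0$ and a split unlink, and these again form an unlink inside a ball. This proves the claim.

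It follows that $B:=N(W_{c-1}+T_1)$ is a Brunnian link with $c$ components. Its linking numbers are zero. This is automatic for $c\geq3$, and for $c=2$ it holds because $T$ is even. By \eqref{numer} and \eqref{ring},
$$v(B)\doteq\frac{1+(\delta^2-1)\tau\,u(W_{c-1})}{1+(\delta^2-1)\tau}=1+\frac{\Phi_3\,(1-\lambda^2)^{c-1}}{t(1+t)}\,\bigl(u(T)-1\bigr).$$
The right-hand side satisfies \eqref{norm}, so it is equal to $v(B)$. The coefficient of $u(T)-1$ is a unit of $\Zt$, and the result follows from Proposition \ref{dense}.
\end{proof}

\subsection{Proof of Theorem \ref{links}}
For every non-empty $S\subseteq\{1,\ldots,c\}$, set
$$g_S:=\prod_{\emptyset\neq S'\subseteq S}f_{S'}^{\,(-1)^{|S|-|S'|}}.$$
This lies in $\Zt$, because every series that we invert is a unit. By M\"obius inversion, $f_S$ is the product of the $g_{S'}$ over all non-empty $S'\subseteq S$.

For each $S$, choose a link $B_S$ whose components are indexed by $S$, with $v(B_S)$ close to $g_S$. If $|S|=1$, we use Theorem \ref{main}. If $|S|\geq2$, we use Proposition \ref{brunnian}, so that $B_S$ is Brunnian with zero linking numbers. We choose these approximations so close that
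\begin{equation}\label{product}
\prod_{\emptyset\neq S'\subseteq S}v(B_{S'})\equiv f_S\bmod t^N\qquad\text{for all }S.
\end{equation}

Take the split union of all the $B_S$ and of $c$ unknots $O_1,\ldots,O_c$. For each $S$ and each $j\in S$, join $O_j$ to the $j$-th component of $B_S$ by a band compatible with the orientations. Insert $n$ full twists in every band. We obtain a link $L^{(n)}$ with $c$ components and zero linking numbers.

Fix $S$. Cutting all the bands of the sublink $L^{(n)}_S$ gives a split union. It consists of the $O_j$ with $j\in S$, the links $B_{S'}$ with $S'\subseteq S$, and proper sublinks of the other $B_{S'}$, which are unlinks or empty. Each cut adds one component. So, by \eqref{twist}, $v(L^{(n)}_S)$ tends to the left-hand side of \eqref{product} as $n\to\infty$. We take $L:=L^{(n)}$ with $n$ large enough. \qed

\subsection{The values of $\theta$}
We can now measure how much more $\theta$ sees than the Jones polynomial.

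\begin{cor}\label{theta}
Let $c\geq2$, let $\varphi_1,\ldots,\varphi_{c-1}\in\Zt$ be arbitrary, and let $N\in\Z$. There exists a link $L$ with $c$ components and zero linking numbers such that
$$\vartheta_k(L)\equiv\varphi_k\bmod t^N\quad\text{for }k=1,\ldots,c-1,\qquad\text{and}\qquad\vartheta_c(L)\equiv1\bmod t^N.$$
\end{cor}

\begin{proof}
The $\vartheta_k$ are polynomials in the $v(L_S)$. By Theorem \ref{links}, it is thus enough to find series $f_S$, which are units for $|S|<c$, at which these polynomials take the values $\varphi_1,\ldots,\varphi_{c-1},1$.

Set $f_S:=1$ for $|S|=1$, which gives $\vartheta_c=1$. We choose the other series by induction on $j=|S|$. In a partition into $c-j+1$ blocks, every block has at most $j$ elements. If one block has exactly $j$ elements, then the others are singletons. Hence $\vartheta_{c-j+1}$ is the sum of $\sum_{|S|=j}f_S$ and of a polynomial in the series already chosen.

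For $2\leq j<c$, this sum has at least two terms. Every $\varphi\in\Zt$ is a sum of two units, namely $\varphi+t^{-M}$ and $-t^{-M}$ for large $M$. So it is a sum of any given number of units greater than one, and we can give $\vartheta_{c-j+1}$ the value $\varphi_{c-j+1}$. For $j=c$, we have $\vartheta_1=f_{\{1,\ldots,c\}}$, and this series is unrestricted.
\end{proof}

\begin{rem}{\rm
By \eqref{lick}, the invariant attached to ${\rm FTL}_{d,n}$ involves exactly those $\vartheta_k$ with $k\leq d$. So, on links with $c$ components, each of the steps $d=2,\ldots,c-1$ adds a Laurent series whose lowest coefficients can be prescribed freely, whatever values are prescribed for the earlier ones.}
\end{rem}

\end{document}
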